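\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cls}{\operatorname{cls}}

\begin{document}

\title[Tame subshifts]{A short proof of the characterization of tame subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner and Megrelishvili proved that three properties of a subshift over a discrete monoid coincide: it is tame; every infinite set of coordinates has an infinite subset onto which the subshift has countable projection; it is representable on a Banach space not containing $l_1$. We give a short proof from first principles. The Banach space is the closed span, in the supremum norm, of the coordinate functions on an explicit compact enlargement of the subshift.
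\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The study of tame dynamical systems goes back to K\"ohler \cite{Ko}, who brought Rosenthal's $l_1$ dichotomy \cite{Ro} into topological dynamics. Its combinatorial side was developed by Kerr and Li \cite{KL}. Glasner and Megrelishvili \cite{GM-rose,GM-aff} connected it with representations on \emph{Rosenthal spaces}, the Banach spaces with no subspace isomorphic to $l_1$.

For symbolic systems the two sides meet in \cite[Theorem 4.7]{GM} (see also \cite{GM-ev}). Let $S$ be a discrete monoid, $A$ a finite alphabet and $X\subset A^S$ a subshift. The theorem says that $X$ is tame iff every infinite $L\subset S$ has an infinite subset $K$ for which $\pi_K(X)$ is countable, iff $X$ is representable on a Rosenthal space.

The proof in \cite{GM} reaches the countability condition through eventual fragmentability, a theorem of Talagrand \cite{Tal}, and a separability criterion for fragmented families. For the representation, which is the deeper part, it quotes \cite{GM-rose,GM-ev}. The method there is to pass from a tame family to its symmetric convex hull and to apply the interpolation scheme of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}, with the help of results from \cite{BFT,Tal}. The later treatments known to us \cite{Gl,KM,Me} use or quote the same scheme. The shortest route that we can assemble from the literature needs three separate theorems:
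\begin{enumerate}
\item[(a)] Rosenthal's dichotomy \cite{Ro} (other proofs are in \cite{Be,Ga});
\item[(b)] Stegall's theorem that absolutely convex hulls preserve weak precompactness (see \cite{Ro77,Rod});
\item[(c)] the theorem that the interpolation space of an absolutely convex weakly precompact set is Rosenthal.
\end{enumerate}

We prove (a) by a single diagonalization, and replace (b) and (c) together by one short argument. The subshift is enlarged to a compact set $Z\subset[-1,1]^S$ whose points are barycenters of signed measures on $X$. A measure of large norm is admitted only if its barycenter is uniformly small. We let $V$ be the closed span of the coordinates in $C(Z)$. Bessel's inequality shows that the unit ball of $V$ is a tame family on $X$, and dominated convergence then shows that $V$ is Rosenthal.

The ideas have predecessors. The space $V$ is a variant of the interpolation space of \cite{DFJP}, described from the dual side (Remarks \ref{r:main}.1). Testing against Rademacher functions is a classical device, associated with (b). What we contribute is the realization inside $C(Z)$ and the direct argument that it allows. It requires no convex hull theorem, no interpolation norms, and no theory of fragmented or Baire class 1 functions. Beyond elementary topology, we quote only Bessel's inequality, dominated convergence, and the Hahn--Banach, Banach--Alaoglu, Riesz representation and Stone--Weierstrass theorems.

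\medskip

Section \ref{s:prelim} proves the facts about independent sequences that we need. In Section \ref{s:symb} we construct $V$ and prove the characterization, Theorem \ref{t:main}, for monoids of any cardinality. Section \ref{s:ac} is a separate complement. It gives a short proof, under weaker hypotheses, of the criterion that \cite{GM} applies to coding functions.

\section{Preliminaries}\label{s:prelim}

Compact spaces are Hausdorff, and functions and Banach spaces are real. For compact $X$ we identify $C(X)^*$ with the space $M(X)$ of signed Radon measures, with the total variation norm. Throughout, $S$ is a discrete monoid with identity $e$. An \emph{$S$-system} is a compact space on which $S$ acts on the left by continuous maps, with $e$ acting as the identity. We write $(fs)(x)=f(sx)$ and $fS=\{fs:s\in S\}$.

\subsection{Independence and pointwise convergence}

\begin{defin}
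A sequence $(f_n)$ of functions on a set $X$ is \emph{independent}, with constants $a<b$, if for any two disjoint finite sets $P,M\subset\N$ some $x\in X$ satisfies $f_n(x)<a$ for $n\in P$ and $f_n(x)>b$ for $n\in M$. A uniformly bounded family of functions is \emph{tame} if no sequence in it is independent.
\end{defin}

The first lemma is Rosenthal's \cite{Ro}, as is the inductive scheme that ends its proof. The preliminary stabilization is of a standard kind; compare \cite{Be}, \cite[Chapter 3]{Du} and \cite[Chapter 14]{Tal}.

\begin{lem}\label{l:dich}
A uniformly bounded sequence $(f_n)$ of functions on a set $X$ has a subsequence which is pointwise convergent or independent.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the countable family consisting of $X$ and all finite intersections of sets $\{f_n<q\}$ and $\{f_n>q\}$, where $n\in\N$, $q\in\Q$. For rationals $a<b$ and infinite $K\subset\N$, let $O_{a,b}(K)$ be the set of $x$ for which each of the inequalities $f_n(x)<a$, $f_n(x)>b$ holds for infinitely many $n\in K$. Note that $O_{a,b}(K')\subset O_{a,b}(K)$ when $K'\setminus K$ is finite.

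Enumerate all triples $(U_i,a_i,b_i)$, $i\ge1$, with $U_i\in\mathcal U$ and $a_i<b_i$ rational. Choose successively infinite sets $\N=K_0\supset K_1\supset\cdots$, arranging that $U_i\cap O_{a_i,b_i}(K_i)=\emptyset$ whenever some infinite subset of $K_{i-1}$ permits this. Let $K=\{k_1<k_2<\cdots\}$ with $k_i\in K_i$. For every triple $(U,a,b)$ and every infinite $K'\subset K$ we then have
\begin{equation}\label{e:stable}
U\cap O_{a,b}(K')=\emptyset\quad\Longrightarrow\quad U\cap O_{a,b}(K)=\emptyset .
\end{equation}
Indeed, if this is the $i$-th triple, then $K'\cap K_{i-1}$ was available at step $i$. So $U$ misses $O_{a,b}(K_i)$, which contains $O_{a,b}(K)$.

If all the sets $O_{a,b}(K)$ are empty, then $(f_n)_{n\in K}$ converges pointwise. Otherwise fix a nonempty $O=O_{a,b}(K)$. If $U\in\mathcal U$ meets $O$, then so does $U\cap\{f_n<a\}$ for all but finitely many $n\in K$. For if the exceptions formed an infinite set $K'$, no point of $U\cap O$ would lie in $O_{a,b}(K')$. As $O_{a,b}(K')\subset O$, this would contradict \eqref{e:stable}. The same holds for $U\cap\{f_n>b\}$.

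Starting from $U=X$, we can therefore choose $n_1<n_2<\cdots$ in $K$ so that, for every $m$, all $2^m$ sets $E_1\cap\dots\cap E_m$ meet $O$, where $E_j$ is $\{f_{n_j}<a\}$ or $\{f_{n_j}>b\}$. The sequence $(f_{n_j})$ is independent.
\end{proof}

\begin{cor}\label{c:seq}
For compact $X$, a bounded family $F\subset C(X)$ is tame iff every sequence in $F$ has a pointwise convergent subsequence.
\end{cor}

\begin{proof}
One direction is Lemma \ref{l:dich}. For the other, take any subsequence of an independent sequence. By compactness there is a point at which its odd terms are $\le a$ and its even terms are $\ge b$, so it does not converge.
\end{proof}

\begin{lem}\label{l:rad}
Let $X$ be compact and let $(f_k)$ be an independent sequence in $C(X)$, with constants $a<b$. There are a probability measure $\lambda\in M(X)$ and continuous functions $r_k:X\to[-1,1]$ such that, for all $j,k$,
\begin{equation}\label{e:rad}
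\int r_jr_k\,d\lambda=\delta_{jk},\qquad \int f_kr_k\,d\lambda\ge\frac{b-a}2 .
\end{equation}
\end{lem}

\begin{proof}
Put $r_k=\theta\circ f_k$, where $\theta:\R\to[-1,1]$ is continuous, equal to $-1$ on $(-\infty,a]$ and to $1$ on $[b,\infty)$. For each $\eps\in\{-1,1\}^m$ choose $x_\eps\in X$ with $f_k(x_\eps)<a$ when $\eps_k=-1$ and $f_k(x_\eps)>b$ when $\eps_k=1$. Since $r_k(x_\eps)=\eps_k$, the uniform probability $\lambda_m$ on these $2^m$ points satisfies \eqref{e:rad} for $j,k\le m$. The integrands are continuous, so any weak$^*$ cluster point $\lambda$ of $(\lambda_m)$ satisfies \eqref{e:rad} for all $j,k$.
\end{proof}

\subsection{Tame systems and their representations}

\begin{defin}\label{d:tame}
Let $X$ be an $S$-system.
\begin{enumerate}
\item \cite[Definition 3.1.1]{GM} $X$ is \emph{tame} if the family $fS$ is tame for every $f\in C(X)$.
\item \cite{GM-rose,GM-aff} $X$ is \emph{Rosenthal representable} if there are a Rosenthal space $V$, a right action $(v,s)\mapsto vs$ of $S$ on $V$ by linear operators of norm at most $1$, and a bounded weak$^*$ homeomorphic embedding $\alpha:X\to V^*$ such that
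\[
\langle v,\alpha(sx)\rangle=\langle vs,\alpha(x)\rangle\qquad(v\in V,\ s\in S,\ x\in X).
\]
\end{enumerate}
\end{defin}

When $S$ is a group, the operators in (2) are automatically surjective isometries.

\begin{lem}\label{l:sep}
If the functions $f\in C(X)$ with tame orbit $fS$ separate the points of an $S$-system $X$, then $X$ is tame.
\end{lem}

\begin{proof}
By Corollary \ref{c:seq} these functions form a unital algebra: for a sum or a product, pass to a subsequence twice. The algebra is norm closed, because if $(fs_n)$ is independent with constants $a<b$ and $\|f-g\|<(b-a)/3$, then $(gs_n)$ is independent. By the Stone--Weierstrass theorem it equals $C(X)$.
\end{proof}

\section{Tame symbolic systems}\label{s:symb}

Give $\R^S$ the product topology and the action $(sz)(t)=z(ts)$. We write $\pi_s(z)=z(s)$ and $\|z\|_\infty=\sup_s|z(s)|$. For $K\subset S$ put $\pi_K(z)=z|_K$. A \emph{subshift} is a closed invariant set $X\subset A^S$, with $A$ finite. The names of the letters play no role, so we take $A\subset[0,1]$.

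Since $\pi_ts=\pi_{ts}$, the family $\{\pi_s\}_{s\in S}$ is the orbit of $\pi_e$ and contains the orbit of every $\pi_t$. So Lemma \ref{l:sep} gives
\begin{equation}\label{e:coord}
X\text{ is tame}\quad\Longleftrightarrow\quad\{\pi_s\}_{s\in S}\text{ is a tame family on }X .
\end{equation}

\subsection{A compact enlargement of a subshift}\label{s:Z}

For $\mu\in M(X)$ define $\hat\mu\in\R^S$ by $\hat\mu(s)=\int_X\pi_s\,d\mu$. Put
\[
Z_n=\Bigl\{\hat\mu:\ \|\mu\|\le n,\ \ \|\hat\mu\|_\infty\le\frac1n\Bigr\},\qquad Z=\bigcup_{n\ge1}Z_n .
\]

\begin{lem}\label{l:Z}
$Z$ is a compact invariant subset of $\R^S$ containing $X$.
\end{lem}

\begin{proof}
Point masses show that $X\subset Z_1$. The map $\mu\mapsto\hat\mu$ is weak$^*$ continuous, so each $Z_n$ is compact. Every neighborhood of the point $0\in Z$ contains all but finitely many $Z_n$, so $Z$ is compact. If $\nu$ is the image of $\mu$ under $x\mapsto sx$, then $\hat\nu=s\hat\mu$, $\|\nu\|\le\|\mu\|$ and $\|\hat\nu\|_\infty\le\|\hat\mu\|_\infty$. Hence $sZ_n\subset Z_n$.
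\end{proof}

Let $V$ be the closed linear span of $\{\pi_s\}_{s\in S}$ in $C(Z)$, and let $B_V$ be its closed unit ball. Then
\begin{equation}\label{e:bary}
v(\hat\mu)=\int_Xv\,d\mu\qquad\text{whenever }v\in V,\ \mu\in M(X),\ \hat\mu\in Z .
\end{equation}
Indeed, both sides are bounded linear functionals of $v\in C(Z)$, and they agree on each $\pi_s$.

\begin{prop}\label{p:V}
If $\{\pi_s\}_{s\in S}$ is a tame family on $X$, then $V$ is a Rosenthal space.
\end{prop}

\begin{proof}
\textbf{1.} \emph{$B_V$ is a tame family on $X$.}
Suppose that a sequence $v_k\in B_V$ is independent on $X$, with constants $a<b$. Take $\lambda$ and $r_k$ from Lemma \ref{l:rad}, and fix an integer $n>2/(b-a)$. The measures $\mu_k=nr_k\lambda$ satisfy
\[
\|\mu_k\|\le n,\qquad \int_Xv_k\,d\mu_k>1 .
\]
Since $|v_k|\le1$ on $Z$, \eqref{e:bary} shows that $\hat\mu_k\notin Z_n$. So $|\hat\mu_k(s_k)|>1/n$ for some $s_k\in S$. By the hypothesis and Lemma \ref{l:dich}, a subsequence of $(\pi_{s_k})$ converges pointwise on $X$, hence in $L^2(\lambda)$, to a bounded Borel function $g$. Along this subsequence,
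\[
\frac1{n^2}<\Bigl|\int\pi_{s_k}r_k\,d\lambda\Bigr|
\le\|\pi_{s_k}-g\|_{L^2(\lambda)}+\Bigl|\int g\,r_k\,d\lambda\Bigr|\longrightarrow0,
\]
where the last term tends to $0$ by Bessel's inequality. This is a contradiction.

\smallskip
\textbf{2.} By Step 1 and Lemma \ref{l:dich}, every sequence in $B_V$ has a subsequence $(v_k)$ which converges pointwise on $X$. By \eqref{e:bary} and dominated convergence, it converges pointwise on $Z$. Every $\varphi\in V^*$ is given by a measure on $Z$, so $\varphi(v_k)$ converges, again by dominated convergence. Thus every bounded sequence in $V$ has a weakly Cauchy subsequence. The unit vector basis of $l_1$ has none, so $l_1$ does not embed in $V$.
\end{proof}

\subsection{The characterization}

\begin{thm}[Glasner--Megrelishvili {\cite[Theorem 4.7]{GM}}]\label{t:main}
For a discrete monoid $S$, a finite alphabet $A$ and a subshift $X\subset A^S$, these four properties are equivalent:
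\begin{enumerate}
\item $X$ is tame.
\item Every infinite $L\subset S$ has an infinite subset $K$ such that $\pi_K(X)=\pi_K(Y)$ for some countable $Y\subset X$.
\item Every infinite $L\subset S$ has an infinite subset $K$ such that $\pi_K(X)$ is countable.
\item $X$ is Rosenthal representable.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Leftrightarrow$ (3): One direction is clear. For the other, choose one preimage of each point of $\pi_K(X)$.

\smallskip
(1) $\Rightarrow$ (3): By \eqref{e:coord} and Lemma \ref{l:dich} there are distinct $s_1,s_2,\ldots\in L$ such that $(x(s_n))_n$ converges for every $x\in X$. As $A$ is finite, these sequences are eventually constant. There are only countably many eventually constant sequences in $A$, so we may take $K=\{s_n:n\in\N\}$.

\smallskip
(3) $\Rightarrow$ (1): By \eqref{e:coord} and Corollary \ref{c:seq}, it suffices to find a pointwise convergent subsequence of a given sequence $(\pi_{s_n})$. This is trivial if $L=\{s_n:n\in\N\}$ is finite. Otherwise take $K\subset L$ as in (3) and keep only the terms with $s_n\in K$. There are now only countably many sequences $(x(s_n))_n$ with $x\in X$, and a diagonal subsequence makes all of them converge.

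\smallskip
(1) $\Rightarrow$ (4): By \eqref{e:coord} and Proposition \ref{p:V}, $V$ is Rosenthal. By Lemma \ref{l:Z}, the formula $(vs)(z)=v(sz)$ defines a right action of $S$ on $C(Z)$ by operators of norm at most $1$. It preserves $V$ because $\pi_ts=\pi_{ts}$. Let $\alpha(x)\in V^*$ be evaluation at $x\in X\subset Z$. Then $\|\alpha(x)\|\le1$ and $\langle v,\alpha(sx)\rangle=\langle vs,\alpha(x)\rangle$. The map $\alpha$ is weak$^*$ continuous, and it is injective since $V$ contains the coordinates. As $X$ is compact, $\alpha$ is an embedding.

\smallskip
(4) $\Rightarrow$ (1): Now let $V$ and $\alpha$ be any representation as in Definition \ref{d:tame}.2, and let $C=\sup_x\|\alpha(x)\|$. The continuous functions $f_v(x)=\langle v,\alpha(x)\rangle$, $v\in V$, separate points. By Lemma \ref{l:sep} it suffices to show that their orbits are tame.

Suppose that $(f_vs_k)$ is independent, with constants $a<b$. Given scalars $c_1,\dots,c_m$, choose $x$ with $f_v(s_kx)>b$ when $c_k\ge0$ and $f_v(s_kx)<a$ when $c_k<0$. Choose $y$ with the opposite pattern. Then
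\[
(b-a)\sum_k|c_k|\le\Bigl\langle\sum_kc_k\,vs_k,\ \alpha(x)-\alpha(y)\Bigr\rangle\le2C\,\Bigl\|\sum_kc_k\,vs_k\Bigr\| .
\]
So the bounded sequence $(vs_k)$ spans a copy of $l_1$ in $V$, a contradiction.
\end{proof}

\begin{remarks}\label{r:main}\
\begin{enumerate}
\item Let $W$ be the symmetric convex hull of the coordinates in $C(X)$, and $B$ the unit ball of $C(X)$. The construction of \cite{DFJP}, used in \cite{GM-rose}, takes the $l_2$-sum of the gauges of the sets $2^nW+2^{-n}B$. The polar of $nW+n^{-1}B$ is
\[
\{\mu\in M(X):\ n\|\hat\mu\|_\infty+n^{-1}\|\mu\|\le1\}.
\]
Up to a factor $2$, this is the set of measures defining $Z_n$. So our norm is of the same type, with a supremum in place of the sum.

\item Section \ref{s:Z} also yields the general representation theorem of \cite{GM-rose,GM-aff}. Let $X$ be any $S$-system, and let $F$ be an invariant, point separating, tame subset of the unit ball of $C(X)$. Embed $X$ in $\R^F$ by $x\mapsto(f(x))_{f\in F}$ and put $(sz)(f)=z(fs)$. With $F$ as the set of coordinates, the proofs of Lemma \ref{l:Z}, Proposition \ref{p:V} and (1) $\Rightarrow$ (4) show that $X$ is Rosenthal representable. Moreover, for $z\in Z_n$,
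\[
|z(fs)-z(ft)|\le\min\{n\|fs-ft\|,\,2/n\}\le\sqrt{2\|fs-ft\|},
\]
with norms taken in $C(X)$. So if $S$ carries a topology for which its action on $X$ is jointly continuous, then $s\mapsto vs$ is norm continuous for every coordinate function $v$, and hence for every $v\in V$.
\end{enumerate}
\end{remarks}

\section{A remark about almost continuous families}\label{s:ac}

A family $F$ of functions on a space $X$ is called \emph{almost continuous} in \cite{GM} if every infinite subfamily has an infinite subfamily $F'$ such that each point of $X$ is a continuity point of all but finitely many members of $F'$. The next statement is \cite[Theorem 6.8]{GM} without two of its hypotheses: that $X$ is metrizable and that the limits are of Baire class 1. The idea of comparing the points $x_u$ modulo finite changes of $u$ comes from the original proof. A count replaces its condensation point and fragmentability arguments.

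\begin{thm}
Let $F$ be a uniformly bounded, almost continuous family on a compact space $X$. If every sequence in $F$ has a subsequence which converges pointwise outside some countable set, then $F$ is tame.
\end{thm}

\begin{proof}
Suppose that $(f_n)$ is an independent sequence in $F$, with constants $a<b$. Its terms are distinct. Passing to subsequences, we may assume that each point is a continuity point of all but finitely many $f_n$, and that $(f_n)$ converges outside a countable set $D$. For each $u\subset\N$, compactness provides
\[
x_u\in\bigcap_{n\in u}\cls\{f_n<a\}\ \cap\ \bigcap_{n\notin u}\cls\{f_n>b\}.
\]
For all large $n$, continuity at $x_u$ gives $f_n(x_u)\le a$ if $n\in u$, and $f_n(x_u)\ge b$ if $n\notin u$. Thus $x_u$ determines $u$ up to a finite set, and the map $u\mapsto x_u$ has countable fibers. Also, $x_u\in D$ whenever $u$ and $\N\setminus u$ are both infinite. There are uncountably many such $u$, a contradiction.
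\end{proof}

\end{document}
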